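\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\proof{\noindent {\underline{Proof}}. }
\def\finproof{{\hfill \vrule height6pt width6pt depth1pt}\medskip}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\begin{document}

\centerline{\Large The dual Toda equations and Euclid's algorithm.}
\vskip .5cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 1cm

\begin{abstract}
Babelon showed that the Whittaker functions of the open Toda chain satisfy
$N$ difference equations in the spectral variables. We give a short proof,
directly from the Mellin-Barnes integral. Each difference operator inserts in
the integral a Sylvester determinant, built on the two polynomials whose roots
form the top two rows of variables. Operations on its columns carry this
determinant from row to row, as in Euclid's algorithm, until it equals $1$.
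\end{abstract}

\section{Introduction.}

The open quantum Toda chain is bispectral. Its eigenfunctions, the Whittaker
functions $w(\lambda,q)$, obey differential equations in the positions $q$ and
difference equations in the momenta $\lambda$. The difference operators came
out of Babelon's solution of the inverse problem \cite{Ba1}. He proved the
equations in \cite{Ba2}, using the Mellin-Barnes integral of Kharchev and
Lebedev \cite{KL}.

That proof moves a sum over subsets through the rows of integration variables.
At each row it needs an identity between two such sums, which is established
by an analysis of poles, an interpolation and an induction. Several contours
are then shifted together, and the Gamma functions of the numerator and of the
denominator are reassembled.

Other proofs have been given since. Sklyanin \cite{Sk} derives a linear system
with operator coefficients from the $R$-matrix algebra and the quantum
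determinant, and refers to \cite{Ba1,Ba2} for its solution. To apply it to $w$,
one also needs the action of the monodromy matrix on $w$, found in \cite{KL}.
Kozlowski \cite{Ko} constructs further Mellin-Barnes representations adapted to
the problem. Van Diejen and Emsiz \cite{DE} start from Macdonald polynomials and
use two degenerations and Carlson's theorem. Identities of the kind used in
\cite{Ba2} remain the basic tool for related models, see for instance
\cite{BDK}.

In this note we keep Babelon's descent through the rows, but we perform it on a
single determinant instead of a sum over subsets. The identity between sums is
then replaced by an exchange of two blocks of columns. The contour argument
involves one variable, and no poles have to be cancelled. Neither step produces
a sign. We use no Lax matrix, and not even the fact that $w$ is a Toda
eigenfunction.

The ingredients are classical. The determinant is a principal subresultant
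coefficient. Its symmetry and its expression through the roots go back to
Sylvester \cite{Sy}, see \cite{DHKS,KSV} for modern accounts; the identity of
\cite{Ba2} is in fact one of Sylvester's relations. The difference operators
already appear as ratios of determinants in \cite{Ba1}, and the unit shift of a
contour is the mechanism of \cite{KL}. What seems to be new is the observation
that the subresultant can be kept whole under the integral sign, where the
integrations act on it column by column.

\section{The operators and the integral.}

Let $\hbar>0$, and let $\lambda_1,\dots,\lambda_N$ be distinct complex numbers.
For $1\le k\le N$ the operators of \cite{Ba2} are
\begin{equation}
X^{(k)*}=\sum_{|I|=k}\Big(\prod_{i\in I,\ j\notin I}
\frac{1}{\lambda_i-\lambda_j}\Big)\,T_I ,
\label{defX}
\end{equation}
where $I\subset\{1,\dots,N\}$ and $T_I$ subtracts $i\hbar$ from each $\lambda_j$
with $j\in I$.

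The Whittaker function is an integral over a triangular array $\gamma_{nj}$,
$1\le j\le n\le N$, whose top row $\gamma_{Nj}=\lambda_j$ is fixed. We write it
in the variables $z_{nj}=\gamma_{nj}/i\hbar$, with $s_n=\sum_j z_{nj}$ and
$s_0=0$. Up to a constant factor,
\begin{equation}
w(\lambda,q)=\int dz\; e^{-\sum_{n=1}^N q_n(s_n-s_{n-1})}
\prod_{n=1}^{N-1}
\frac{\prod_{j=1}^n\prod_{l=1}^{n+1}\kappa^{\,z_{nj}-z_{n+1,l}}\,
\Gamma(z_{nj}-z_{n+1,l})}
{\prod_{j\neq l}\Gamma(z_{nj}-z_{nl})}.
\label{MB}
\end{equation}
The variables of row $n<N$ run over the line $\Re z=c_n$, where
$$
c_1>c_2>\dots>c_{N-1}>\max_j \Re z_{Nj}.
$$
We fix these lines once and for all. They remain admissible after any shift
$T_I$, since $T_I$ lowers some of the $z_{Nj}$ by $1$. The constant $\kappa$ is a
normalization, discussed below.

\begin{theorem}[Babelon]
For all $N$ and all $1\le k\le N$,
\begin{equation}
X^{(k)*}\,w(\lambda,q)=(-1)^{k(N-1)}\Big(\frac{\kappa}{i\hbar}\Big)^{k(N-k)}
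e^{q_{N-k+1}+\dots+q_N}\;w(\lambda,q).
\label{main}
\end{equation}
\end{theorem}

We first remove the constants. The total exponent of $\kappa$ in eq.(\ref{MB}) is
$\sum_n(N+1-2n)(s_n-s_{n-1})$, so $\kappa$ is absorbed by setting
$$
x_n=q_n-(N+1-2n)\log\kappa .
$$
The reflection formula $1/\big(\Gamma(t)\Gamma(-t)\big)=-t\sin(\pi t)/\pi$ splits
the denominator into sines and Vandermonde determinants
$\Delta_n=\prod_{j<l}(z_{nl}-z_{nj})$. Dropping the powers of $\pi$, we have
$w=\langle 1\rangle$, where
\begin{gather*}
\langle f\rangle=\int dz\; W\,\Delta_1\cdots\Delta_{N-1}\,f ,\\
W=e^{-\sum_n x_n(s_n-s_{n-1})}\prod_{n=1}^{N-1}\Big[
\prod_{j,l}\Gamma(z_{nj}-z_{n+1,l})\prod_{j<l}\sin\pi(z_{nj}-z_{nl})\Big].
\end{gather*}
Fix $k$ and put $d=N-k$. Let $D_k=(i\hbar)^{kd}X^{(k)*}$; this is
eq.(\ref{defX}) with $z_{Nj}$ in place of $\lambda_j$. Since
$\sum_{n>d}x_n=\sum_{n>d}q_n+kd\log\kappa$, eq.(\ref{main}) becomes
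\begin{equation}
D_k\,w=(-1)^{k(N-1)}\,e^{x_{d+1}+\dots+x_N}\,w .
\label{goal}
\end{equation}
We prove eq.(\ref{goal}) for real $x$. The product of $W$ with any polynomial
is then absolutely integrable (see the Appendix), so we may integrate in any
order.

This covers real $q$ and $\kappa>0$, including the value $\kappa=\hbar$ with
which the integral is displayed in \cite{Ba2}. The computations of \cite{Ba2}
use $\kappa=i\hbar$, and for that value eq.(\ref{main}) is exactly the equation
stated there. In that case $x$ is complex and absolute convergence fails, already
for $N=2$, so $w$ has to be read as an analytic continuation. The
integral is known to extend to an entire function of $x$
\cite[Proposition 1.1]{Ko}, and eq.(\ref{goal}) extends with it. We need this
fact only to give a meaning to complex $\kappa$.

\section{Two rules for the row polynomials.}

We attach to row $n$ the polynomial
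$$
P_n(u)=\prod_{j=1}^n(u-z_{nj}),\qquad P_0=1 .
$$
Let $P$ be monic of degree $n\ge d$, and let $Q$ be any polynomial. Reduce the $n$
polynomials
$$
1,\;u,\;\dots,\;u^{d-1},\qquad Q,\;uQ,\;\dots,\;u^{n-d-1}Q
$$
modulo $P$, and call $R(P,Q)$ the determinant of the remainders in the basis
$1,u,\dots,u^{n-1}$. In particular $R(P,Q)=1$ when $n=d$. Multiplying the matrix
of remainders by the Vandermonde matrix of the roots gives
\begin{equation}
\Delta_n\,R(P_n,Q)=\det\Big(1,\;u,\;\dots,\;u^{d-1},\;Q(u),\;\dots,\;
u^{n-d-1}Q(u)\Big)_{u=z_{n1},\dots,z_{nn}} .
\label{roots}
\end{equation}

The first rule exchanges the two arguments of $R$.

\begin{proposition}\label{swap}
If $P$ and $Q$ are monic of degrees $n+1$ and $n$, with $n\ge d$, then
$R(P,Q)=R(Q,P)$.
\end{proposition}

\proof
Take the determinant, in the basis $1,u,\dots,u^{2n-d}$, of the columns
$$
1,\dots,u^{d-1}\;;\qquad Q,\dots,u^{n-d}Q\;;\qquad P,\dots,u^{n-d-1}P .
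$$
The last block is made of monic polynomials of degrees $n+1,\dots,2n-d$. Use it
to reduce the other columns modulo $P$. The matrix becomes block triangular, with
determinant $R(P,Q)$. Exchanging the last two blocks is an even permutation,
because their sizes are consecutive integers. The same reduction, now modulo $Q$,
gives $R(Q,P)$. \finproof

The second rule replaces the row above by the row below.

\begin{proposition}\label{shift}
For $1\le j\le n<N$ and any polynomial $g$ in the integration variables,
$$
\int dz\;W\,P_{n+1}(z_{nj})\;g
=e^{x_n-x_{n+1}}\int dz\;W\,P_{n-1}(z_{nj})\;g\big|_{z_{nj}\to z_{nj}-1}.
$$
\end{proposition}

\proof
Integrate first over $u=z_{nj}$. Up to a factor independent of $u$, the product
$W P_{n+1}(u)$ is
$$
e^{(x_{n+1}-x_n)u}\;\prod_{l=1}^{n+1}\Gamma(u+1-z_{n+1,l})\;
\prod_{l=1}^{n-1}\Gamma(z_{n-1,l}-u)\;\prod_{l\neq j}\sin\pi(u-z_{nl}).
$$
This is holomorphic in the strip $c_n-1\le\Re u\le c_n$, where the arguments of
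all the Gamma functions have positive real part. There are $2n$ Gamma functions
and $n-1$ sines, so by Stirling's formula it decays in the strip like
$e^{-\pi|u|}$ times a power of $|u|$. We may therefore replace $u$ by $u-1$ in the
integrand and keep the contour. The first product returns to its form in $W$. The
second gains the factor $(-1)^{n-1}P_{n-1}(u)$, the sines gain $(-1)^{n-1}$, and
the exponential gains $e^{x_n-x_{n+1}}$. \finproof

\section{Proof of the difference equations.}

Lowering $z_{Ni}$ by $1$ multiplies $W$ by $(-1)^{N-1}e^{x_N}P_{N-1}(z_{Ni})$.
On the other hand, Laplace expansion of eq.(\ref{roots}) along the last $k$
columns gives
$$
R(P_N,Q)=\sum_{|I|=k}\;\prod_{i\in I}
\frac{Q(z_{Ni})}{\prod_{j\notin I}(z_{Ni}-z_{Nj})} .
$$
Indeed, for $I=\{d+1,\dots,N\}$ the product of the two minors is
$\prod_{i\in I}Q(z_{Ni})$ times the Vandermonde determinants of $I$ and of its
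complement, which we divide by $\Delta_N$. The other terms follow by permuting
the variables. Hence
\begin{equation}
D_k\,w=(-1)^{k(N-1)}\,e^{kx_N}\,\big\langle R(P_N,P_{N-1})\big\rangle .
\label{top}
\end{equation}
It remains to compute the last factor. Two small cases show how the rules
combine; the general argument does not depend on them.

\subsection{The cases $N=2$ and $N=3$.}

For $N=k=2$ we have $R(P_2,P_1)=R(P_1,P_2)=P_2(z_{11})$. The second rule replaces
this by $e^{x_1-x_2}$, so $D_2w=e^{x_1+x_2}w$.

For $N=3$ and $k=2$, the first rule and eq.(\ref{roots}) give
$$
\Delta_2\,R(P_3,P_2)=P_3(z_{22})-P_3(z_{21}).
$$
The second rule replaces this by
$e^{x_2-x_3}\big(P_1(z_{22})-P_1(z_{21})\big)=e^{x_2-x_3}\Delta_2$, so
$D_2w=e^{x_2+x_3}w$.

\subsection{General case.}

We claim that, for $d<n<N$,
\begin{equation}
\big\langle R(P_{n+1},P_n)\big\rangle
=\big\langle R(P_n,P_{n+1})\big\rangle
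=e^{(n-d)(x_n-x_{n+1})}\,\big\langle R(P_n,P_{n-1})\big\rangle .
\label{step}
\end{equation}
The first equality is Proposition \ref{swap}. For the second, write
$\Delta_nR(P_n,P_{n+1})$ as the determinant of eq.(\ref{roots}). In each term of
its expansion, $P_{n+1}$ is evaluated at $n-d$ different variables of row $n$. We
apply Proposition \ref{shift} to each of them. The effect on the determinant is to
replace each of its last $n-d$ columns according to
$$
u^aP_{n+1}(u)\;\longrightarrow\; e^{x_n-x_{n+1}}\,(u-1)^aP_{n-1}(u),
\qquad 0\le a<n-d .
$$
Triangular operations on these columns turn $(u-1)^a$ back into $u^a$. This leaves
$e^{(n-d)(x_n-x_{n+1})}\Delta_nR(P_n,P_{n-1})$ and proves eq.(\ref{step}).

We apply eq.(\ref{step}) for $n=N-1,\dots,d+1$, and arrive at
$R(P_{d+1},P_d)=R(P_d,P_{d+1})=1$. Together with eq.(\ref{top}), this gives
$$
D_k\,w=(-1)^{k(N-1)}\,e^{kx_N}\prod_{n=d+1}^{N-1}e^{(n-d)(x_n-x_{n+1})}\;w
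=(-1)^{k(N-1)}\,e^{x_{d+1}+\dots+x_N}\,w .
$$
This is eq.(\ref{goal}), and the Theorem is proved. \finproof

\section{Conclusion.}

The quantity $R(P_n,P_{n+1})$ depends on $P_{n+1}$ only through its remainder
modulo $P_n$. Eq.(\ref{step}) says that the integration over row $n$ replaces
this remainder by $e^{x_n-x_{n+1}}P_{n-1}$. The rows of the Mellin-Barnes integral
thus behave like the successive remainders in Euclid's algorithm, and the
eigenvalue is the usual expression of a subresultant through their leading
coefficients.

The same proof handles the momentum operators $Y^{(k)*}$ of \cite{Ba1,Ba2}, which
differ from eq.(\ref{defX}) by a factor $\sum_{j\notin I}\lambda_j$ in each term.
For $1\le d<N$, replace the column $u^{d-1}$ by $u^d$ in the definition of $R$.
This inserts $\sum_{j\notin I}z_{Nj}$ in the Laplace expansion and affects neither
Proposition \ref{swap} nor eq.(\ref{step}). The descent now ends with $s_d$ instead
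of $1$. Denoting by $E_k$ the eigenvalue in eq.(\ref{main}), we obtain
$$
Y^{(k)*}w=-i\hbar\,E_k\,\big(\partial_{q_1}+\dots+\partial_{q_{N-k}}\big)\,w ,
$$
a relation established by other means in \cite{Sk,Ko}.

\section{Appendix.}

The convergence of the Mellin-Barnes integral is known \cite{KL,Ko}. For
completeness we prove it in the form used above. Put $y_{nj}=\Im z_{nj}$, and let
$r$ be the largest of the $|y_{nj}|$ with $n<N$.

\begin{proposition}
For real $x$ there are constants $C$ and $M$ such that
$|W|\le C(1+r)^Me^{-\pi r}$ on the contour of integration.
\end{proposition}

\proof
By Stirling's formula and the bound $|\sin\pi iy|\le e^{\pi|y|}$, we have
$|W|\le C(1+r)^Me^{-\pi L/2}$, where
$$
L=\sum_{n=1}^{N-1}\Big(\sum_{j,l}|y_{nj}-y_{n+1,l}|
-\sum_{j,l}|y_{nj}-y_{nl}|\Big).
$$
Changing $C$, we may set $y_{Nj}=0$. For real $t\ne0$, let $m_n(t)$ be the number
of $j$ such that $t$ lies between $0$ and $y_{nj}$, so that $m_0=m_N=0$. The
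distance $|y-y'|$ is the measure of the set of $t$ lying between $0$ and exactly
one of $y,y'$. Hence $L$ is the integral over $t$ of
$$
\sum_{n=1}^{N-1}\Big[m_n(n+1-m_{n+1})+m_{n+1}(n-m_n)-2m_n(n-m_n)\Big]
=\sum_{n=0}^{N-1}(m_{n+1}-m_n)^2 ,
$$
the linear terms $n\,m_{n+1}-(n-1)m_n$ cancelling telescopically. The last sum is
at least $2$ whenever some $m_n(t)\neq0$, and this happens on an interval of
length at least $r$. Therefore $L\ge 2r$. \finproof

\end{document}
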